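\documentclass[10pt,onecolumn,amsmath,aps,pre,eqsecnum]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\Next}{N_{\mathrm{ext}}}
\newcommand{\Zc}{\mathcal Z}
\begin{document}
\title{\bfseries Geometric properties of exact Wilsonian flows of periodic potentials in two dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The minima and barriers of a periodic interaction change as short-wavelength modes are eliminated. Barci and Silvano showed that their number cannot grow in a second-order flow with a field-independent kinetic term, and left open what happens beyond this truncation. We answer the question for the exact smooth-cutoff flow of analytic potentials of small amplitude $g$. For an open dense set of shapes, the number of extrema is non-increasing up to logarithmic scales $\ell$ of order $\ln(1/g)$. For any shape with $N$ nondegenerate extrema, it stays at most $N$ over such a range. On bounded ranges it cannot increase between scales separated by more than $Cg^{2/(N-3)}$, for $N\geq4$. Three constructions show the limits of these properties. The first proves that the exponent $2/(N-3)$ is optimal, both for the exact flow and for the flow with a field-dependent kinetic factor. The second shows that, without a bound on $N$, the exact flow can approximate any prescribed evolution of the landscape. In the third, four bare extrema become six at a scale of order $\ln(1/g)$.
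\end{abstract}

\maketitle

\section{Introduction}
Periodic potentials with several inequivalent wells appear in multifrequency sine-Gordon theories and in models of deformable substrates~\cite{Fabrizio,Peyrard}. In such systems one would like to know which wells survive coarse-graining, and whether fluctuations can produce new ones.

The renormalization group (RG) for these interactions was developed for the Kosterlitz--Thouless transition, mainly in terms of Fourier harmonics~\cite{KT,Jose,Amit}. N\'andori \emph{et al.}~\cite{Nandori} applied the derivative expansion of Polchinski's equation~\cite{Polchinski} to periodic theories. The untruncated equation can be controlled by the Mayer expansion of Brydges and Kennedy~\cite{BK,AR,BB}. Monotonicity properties of the shape of a potential have been obtained when the flow reduces to a scalar parabolic equation, as it does in zero dimensions~\cite{Koenigstein}.

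The closest work is that of Barci and Silvano~\cite{BS}. Keeping two cumulants and a constant kinetic term, they obtain
\begin{equation}
 \partial_\ell u=2u+Du''+\frac{\beta^2}{2}(u')^2,\qquad D=\frac{\beta^2}{4\pi},
 \label{eq:projected}
\end{equation}
with a running frequency $\beta$. Sturm's zero-number theorem~\cite{Sturm,Angenent} then gives
\begin{equation}
 \Next(\ell_2)\leq\Next(\ell_1),\qquad \ell_2>\ell_1,
 \label{eq:mono}
\end{equation}
where $\Next$ is the number of sign changes of $u'$ per period. They point out that the discarded kinetic harmonics feed back into $u$ at the same order as the retained nonlinearity. They leave Eq.~\eqref{eq:mono} undecided even for the \emph{coupled flow}, in which these harmonics are restored.

Our focus is the \emph{exact} flow, which retains all cumulants and all gradient operators. The potential then obeys no closed equation, so the zero-number theorem cannot be applied to it.

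In this work, we prove a quantitative form of Sturm's theorem that tolerates an arbitrary small source, and combine it with a convergent expansion of the exact potential. This extends Eq.~\eqref{eq:mono} to the exact flow of generic weak potentials. For degenerate shapes, the inequality holds between scales separated by a small delay. We show that this delay has the optimal order, and that the coupled flow, too, can create extrema at arbitrarily weak coupling. We then exhibit two phenomena that Eq.~\eqref{eq:projected} forbids: the exact flow can follow any prescribed path of landscapes, and it can produce more extrema than the bare potential has. All results are analytical.

\section{Exact smooth-cutoff Wilsonian flow}
We use the model and the Gaussian cutoff of Ref.~\cite{BS}, with the reference cutoff set to one,
\begin{equation}
 \mathcal H[\phi]=\int\dd^2x\left[\tfrac12(\nabla\phi)^2-f(\beta\phi)\right],\qquad
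 f(\theta)=\tfrac12u(\theta,0)=\sum_{n\neq0}a_ne^{in\theta}.
\end{equation}
The potential is real and analytic: we fix $\rho>0$ and assume that $\|f\|=\sum_n|a_n|e^{\rho|n|}$ is finite. The modes eliminated up to scale $\ell$ have covariance $[\exp(-p^2)-\exp(-e^{2\ell}p^2)]/p^2$. After multiplication by $\beta$, they form a Gaussian field $\chi$ with covariance
\begin{equation}
 G(x)=2D\int_0^\ell\dd t\,\exp\!\left(-\tfrac14e^{-2t}|x|^2\right),\qquad
 G(0)=2D\ell,\qquad \int G=\beta^2(e^{2\ell}-1).
 \label{eq:G}
\end{equation}
The exact running potential is the Wilsonian interaction per unit area on a constant slow field,
\begin{equation}
 u(\theta,\ell)=2e^{2\ell}P(\theta,\ell),\qquad
 P=\lim_{\Omega\uparrow\mathbb R^2}\frac1{|\Omega|}\ln\Big\langle\exp\int_\Omega\dd^2x\,f(\theta+\chi(x))\Big\rangle,
 \label{eq:P}
\end{equation}
where $\Omega$ runs over squares. Here $\beta$ and $D$ keep their bare values. As in Polchinski's equation, the stiffness correction remains inside the effective interaction. Translation symmetries of $f$ are clearly preserved. Moreover, the flow of $f(p\theta)$ at frequency $\beta$ is that of $f$ at frequency $p\beta$, evaluated at $p\theta$.

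The cumulant expansion reads $P=\sum_{r\geq1}P_r$, with
\begin{equation}
 P_r=\frac1{r!}\sum_{n_1,\dots,n_r}b(n_1,\dots,n_r)\prod_{j}a_{n_j}e^{in_j\theta},\qquad
 b=\int\dd^2x_2\cdots\dd^2x_r\,\big\langle e^{in_1\chi(x_1)};\dots;e^{in_r\chi(x_r)}\big\rangle.
 \label{eq:mayer}
\end{equation}
For centered jointly Gaussian variables $\psi_j$ with covariance $c_{jk}$, the Brydges--Kennedy formula~\cite{BK,AR} states that
\begin{equation}
 \big\langle e^{i\psi_1};\dots;e^{i\psi_r}\big\rangle
 =\sum_{T}\prod_{\{j,k\}\in T}(-c_{jk})\int_{[0,1]^T}\dd h\,
 \exp\Big(-\frac12\sum_{j,k}h^T_{jk}c_{jk}\Big).
 \label{eq:tree}
\end{equation}
The sum runs over trees on $\{1,\dots,r\}$. The entry $h^T_{jk}$ is the smallest edge parameter on the path from $j$ to $k$, and $h^T_{jj}=1$. The matrix $h^T$ is an average, over partitions, of the matrices equal to one within blocks and zero between them. The exponential is therefore at most one.

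We put $\Sigma=\sum_j|n_j|$. Integration along the tree and Cayley's formula give $|b|\leq(\beta^2e^{2\ell})^{r-1}\Sigma^{r-2}\prod_j|n_j|$. A derivative in $\theta$ costs a factor $\Sigma$. A derivative in $\ell$ either costs $D\Sigma^2$ or replaces one tree factor by $\partial_\ell G$, whose integral is $2\beta^2e^{2\ell}$. Since $\Sigma^j\leq j!\,(2/\rho)^je^{\rho\Sigma/2}$, we obtain
\begin{equation}
 \|P_r\|_{C^k}+\|\partial_\ell P_r\|_{C^k}\leq C^re^{2(r-1)\ell}\|f\|^r,\qquad C=C(k,\rho,\beta).
 \label{eq:bound}
\end{equation}
The same bound holds in finite volume, where the partition function is entire in the amplitude of $f$. By dominated convergence, the limit~\eqref{eq:P} exists and equals the series whenever $e^{2\ell}\|f\|$ is small enough.

Let $H_t=\exp(t\partial_\theta^2)$ and $F=H_{D\ell}f$. The first two orders are
\begin{equation}
 P_1=F,\qquad b(n,n')=e^{-D\ell(n^2+n'^2)}\int(e^{-nn'G}-1),\qquad
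 P_2=\frac12\sum_{j\geq1}\frac{(F^{(j)})^2}{j!}\int G^j.
 \label{eq:second}
\end{equation}
Using $(\partial_\ell-D\partial_\theta^2)(F^{(j)})^2=-2D(F^{(j+1)})^2$, we find
\begin{equation}
 \partial_\ell P=DP''+\mathcal R+O(\|f\|^3),\qquad
 \mathcal R=\beta^2e^{2\ell}(F')^2-\sum_{j\geq2}\mu_j(\ell)\,(F^{(j)})^2,
 \label{eq:flow}
\end{equation}
in every $C^k$ norm and on every bounded range of $\ell$. The coefficients are
\begin{equation}
 \mu_j=\frac{D}{(j-1)!}\int\dd^2x\,G^{j-1}\left[1-\exp\!\left(-\tfrac14e^{-2\ell}|x|^2\right)\right].
\end{equation}
For $\ell>0$ they satisfy
\begin{equation}
 0<\mu_{j+1}\leq\frac{2D\ell}{j-1}\,\mu_j.
 \label{eq:mu}
\end{equation}
The first term of $\mathcal R$ is the nonlinearity of Eq.~\eqref{eq:projected}. The remaining terms are those removed by the projection.

Appendix~\ref{app:coupled} shows that the coupled flow also obeys Eqs.~\eqref{eq:flow} and~\eqref{eq:mu}, with different $\mu_j$ and up to a field-independent term. Arguments based on these two relations therefore apply to both flows.

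\section{Functional evolution: stability of the zero number}
We write $S(w)$ for the number of sign changes of $w$ and $\Zc(w)$ for its number of zeros counted with multiplicity. Thus $S\leq\Zc$ and $\Next=S(u')$. We use three classical facts.

First, if $w\not\equiv0$ is a smooth periodic function, or a polynomial on the line, then
\begin{equation}
 \Zc(H_tw)\leq S(w),\qquad t>0.
 \label{eq:sturm}
\end{equation}
Indeed, $S(H_tw)$ is non-increasing~\cite{Sturm,Polya,Karlin}, and a zero of order $j$ is immediately preceded by $j$ sign changes, because the Hermite polynomial $H_{-1}y^j$ has $j$ simple real roots. Second, a nonzero periodic function without harmonics $|n|\leq K$ has at least $2K+2$ sign changes (the Sturm--Hurwitz theorem; see Ref.~\cite{EN}). Third, by Rolle's theorem, a zero of order $j$ splits into at most $j$ zeros under a perturbation that is small in $C^j$. In particular, the condition $\Zc\leq N$ is open in $C^N$.

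\subsection{Diffusion with a small source}
Sturm's inequality survives an error whose admissible size depends on how degenerate the zeros can be.

\emph{Given an integer $m\geq1$ and $A>0$, there is $c>0$ with the following property. Let $w$ and $e$ be smooth periodic functions, with $\|w\|_{C^{m+1}}\leq A$ and $\max_{0\leq j\leq m}|w^{(j)}(\theta)|\geq1/A$ for every $\theta$. Then}
\begin{equation}
 \Zc(H_tw+e)\leq S(w)\qquad\text{if}\quad 0<t\leq c,\quad \|e\|_{C^m}\leq c\,t^{m/2}.
 \label{eq:stable}
\end{equation}

The proof uses parabolic rescaling near a zero, as in Ref.~\cite{Angenent}. Suppose that the inequality fails along sequences $w_n,e_n,t_n$ with $t_n\to0$ and $\|e_n\|_{C^m}=o(t_n^{m/2})$. By Rolle's theorem, $w_n$ has at most $m$ zeros in any interval of length $1/(2A^2)$. We may therefore assume that $S(w_n)=s$ is constant. We select $s+1$ zeros of $H_{t_n}w_n+e_n$, with repetitions allowed up to their multiplicities. Along a subsequence, they fall into groups of diameter $O(\sqrt{t_n})$ whose mutual distances, divided by $\sqrt{t_n}$, diverge.

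Choose a point $\theta_n$ in one group and define, for $y\in\mathbb R$,
\begin{equation}
 W_n(y)=\frac{w_n(\theta_n+\sqrt{t_n}\,y)}{\lambda_n},\qquad
 \lambda_n=\max_{0\leq j\leq m}t_n^{j/2}|w_n^{(j)}(\theta_n)|\geq\frac{t_n^{m/2}}{A}.
\end{equation}
Then $\max_{j\leq m}|W_n^{(j)}(0)|=1$, and $|W_n^{(m+1)}|\leq A^2\sqrt{t_n}$ everywhere. Along a further subsequence, $W_n$ and its first $m$ derivatives converge to those of a nonzero polynomial $W$ of degree at most $m$, with errors $o(1)(1+|y|)^{m+1}$. Consequently,
\begin{equation}
 \lambda_n^{-1}(H_{t_n}w_n+e_n)(\theta_n+\sqrt{t_n}\,y)\longrightarrow(H_1W)(y)
\end{equation}
locally in $C^m$. The group therefore has at most $\Zc(H_1W)\leq S(W)$ members. On the other hand, $w_n$ has at least $S(W)$ sign changes within $O(\sqrt{t_n})$ of $\theta_n$. These neighborhoods are disjoint for different groups. Summing over the groups gives $s+1\leq s$, a contradiction.

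\subsection{Evolution of extrema without projection}
We now write the bare potential as $u(\theta,0)=2gf(\theta)$, with amplitude $g>0$ and shape $f$. Let $N\geq2$ be even, and let $\mathcal F$ be a compact set of shapes with $\Zc(f')\leq N$. Any single nonconstant shape is an example, for some $N$. The following three properties hold.

(i) \emph{There is $c=c(\mathcal F,\beta)>0$ such that the exact flow satisfies}
\begin{equation}
 \Next(\ell)\leq\Zc(u'(\cdot,\ell))\leq N\qquad\text{whenever}\quad g\,e^{(2+N^2D/4)\ell}\leq c.
 \label{eq:ceiling}
\end{equation}
\emph{The coupled flow obeys the same inequalities on any bounded range of $\ell$, for small $g$.}

(ii) \emph{Fix $L>0$, and let $m$ be the highest order of a zero of $H_{D\ell}f'$ for $f\in\mathcal F$ and $0\leq\ell\leq L$. Then $m\leq N-1$. For small $g$ and $0\leq\ell_1<\ell_2\leq L$, both flows satisfy}
\begin{equation}
 \Next(\ell_2)\leq\Next(\ell_1)\qquad\text{if}\quad m\leq2,\quad\text{or if}\quad m\geq3\ \text{ and }\ \ell_2-\ell_1\geq Cg^{2/(m-2)}.
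 \label{eq:delay}
\end{equation}
\emph{The constant $C$ and the bound on $g$ depend only on $\mathcal F$, $\beta$, and $L$. In particular, a delay $Cg^{2/(N-3)}$ always suffices for $N\geq4$.}

(iii) \emph{For an open dense set of shapes $f$, the exact flow satisfies Eq.~\eqref{eq:mono}, without delay, throughout the range $g\,e^{(2+D)\ell}\leq c(f,\beta)$.}

To prove (i), we set $v=P'/g$. Equation~\eqref{eq:bound} gives
\begin{equation}
 v=H_{D\ell}f'+O(ge^{2\ell})
 \label{eq:v}
\end{equation}
in every $C^k$. On a bounded range of $\ell$, the functions $H_{D\ell}f'$ form a compact set on which $\Zc\leq N$, by Eq.~\eqref{eq:sturm}. Since this condition is open, the claim follows on that range for both flows.

For large $\ell$, let $\Pi$ project on the harmonics $|n|\leq N/2$. The Sturm--Hurwitz theorem and compactness bound $\Pi f'$ away from zero. Hence $\|H_{D\ell}\Pi f'\|_{L^2}\geq c\,e^{-N^2D\ell/4}$. After division by this norm, $v$ differs from a normalized trigonometric polynomial of degree at most $N/2$ by
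\begin{equation}
 O\big(e^{-(N+1)D\ell}\big)+O\big(g\,e^{(2+N^2D/4)\ell}\big).
\end{equation}
These polynomials again form a compact set with $\Zc\leq N$, which completes the proof of (i).

For (ii), note that $H_{D\ell}f'$ has zero mean, and hence at least two distinct zeros. This gives $m\leq N-1$. By compactness and Eq.~\eqref{eq:v}, the function $w=v(\cdot,\ell_1)$ meets the hypotheses of Eq.~\eqref{eq:stable} with a uniform $A$. With $\delta=\ell_2-\ell_1$, Duhamel's formula for Eq.~\eqref{eq:flow} gives
\begin{equation}
 v(\cdot,\ell_2)=H_{D\delta}\,v(\cdot,\ell_1)+e,\qquad \|e\|_{C^m}\leq C'g\delta.
\end{equation}
For $D\delta\leq c$, Eq.~\eqref{eq:stable} applies as soon as $C'g\delta\leq c(D\delta)^{m/2}$. This holds under either condition in Eq.~\eqref{eq:delay}. Longer intervals are divided into steps with $c/2\leq D\delta\leq c$.

For (iii), consider the shapes with $a_1\neq0$ for which $H_tf'$ has no zero of order three or more at any $t\geq0$. By Eq.~\eqref{eq:v}, $e^{D\ell}v$ equals the first harmonic of $f'$ up to $O(e^{-3D\ell})+O(ge^{(2+D)\ell})$. Thus $\Next=2$ from some fixed scale $L$ to the end of the stated range. On $[0,L]$, property (ii) applies with $m\leq2$.

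This set of shapes is open, because $L$ can be chosen locally uniformly in $f$. To see that it is dense, we vary the four real coefficients of the first two harmonics. At each $(\theta,t)$, a triple zero imposes three independent affine conditions on them. The excluded coefficients therefore lie on a smooth two-parameter family of lines in $\mathbb R^4$, which has measure zero.

\section{Illustrations and discussion}
The properties above involve a delay, a bound on the number of bare extrema, and a logarithmic range of scales. We give one construction for each of these restrictions, showing that it cannot be removed.

\subsection{Creation of extrema and optimality of the delay}
\emph{Let $\beta>0$, let $N\geq4$ be even, and consider either flow. There are $\ell_1,c>0$ and a compact set of trigonometric polynomials with $N$ nondegenerate extrema such that, for every small $g$, one of these shapes gives}
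\begin{equation}
 \Next(\ell_1)=2,\qquad \Next\big(\ell_1+c\,g^{2/(N-3)}\big)=4.
 \label{eq:creation}
\end{equation}
\emph{The extrema at both scales are nondegenerate, so the increase persists under small changes of the bare potential.}

We put $m=N-1$ and start from
\begin{equation}
 F_*=(1-\cos\theta)^{N/2}(1+\gamma\sin\theta),\qquad f_*=H_{-D\ell_1}F_*,
\end{equation}
dropping the constant term of $f_*$. Near the origin, $F_*'=a\theta^m+O(\theta^{m+1})$ with $a>0$. The odd derivatives of $F_*$ at the origin are proportional to $\gamma$, the even ones do not depend on it, and all grow at most geometrically with their order. Equations~\eqref{eq:flow} and~\eqref{eq:mu} therefore give, for the shape $f_*$,
\begin{equation}
 \mathcal R'(0,\ell_1)=-2\sum_{j\geq N}\mu_jF_*^{(j)}(0)F_*^{(j+1)}(0)
 =-2\gamma\mu_N\left[2^{-N}N!\,(N+1)!+O(\ell_1)\right]\equiv-D\sigma.
\end{equation}
We fix $\ell_1$ so small that $\sigma>0$ for all $\gamma>0$.

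When $\gamma=0$, the function $f_*'$ has degree $N/2$, and $S(f_*')\geq\Zc(F_*')=N$. It thus has exactly $N$ simple zeros. We fix $\gamma>0$ small enough to preserve this. By Eq.~\eqref{eq:sturm}, $F_*'$ then has exactly one zero away from the origin, and that zero is simple.

The local model of the event is
\begin{equation}
 V(y,\tau)=H_\tau\big(ay^m+\tfrac14\sigma y^2\big)-\sigma\tau,\qquad \partial_\tau V=\partial_y^2V-\sigma.
\end{equation}
Since $m$ is odd, the real zeros at $\tau=0$ are one simple zero and a double zero at the origin. At the latter, $\partial_y^2V=\sigma/2$ and $\partial_\tau V=-\sigma/2$. For a small fixed $\tau_0>0$, the polynomials $V_\pm=V(\cdot,\pm\tau_0)$ therefore have only simple real zeros, one for $V_-$ and three for $V_+$.

We now embed this model in the flow. Let $\delta=g^{2/(m-2)}$, so that $g\delta=\delta^{m/2}$. Choose trigonometric polynomials $\phi_0,\dots,\phi_{m-1}$ such that the matrix $(H_{D\ell_1}\phi_k')^{(j)}(0)$, $0\leq j,k<m$, is the identity. We take $f=f_*+\sum_k\xi_k\phi_k$, with $\xi$ in a small fixed cube centered at zero. For $j<m$, the derivative $v^{(j)}(0,\ell_1)=\xi_j+O(g)$ depends continuously on $\xi$. Brouwer's theorem thus provides $\xi=O(g+\sqrt\delta)$ such that
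\begin{equation}
 v^{(j)}(0,\ell_1)=\delta^{(m-j)/2}\,V_-^{(j)}(0),\qquad 0\leq j<m.
\end{equation}
Set $\ell_2=\ell_1+2\tau_0\delta/D$. Taylor's formula at $\ell_1$, followed by Duhamel's formula for Eq.~\eqref{eq:flow}, gives
\begin{equation}
 \delta^{-m/2}v(\sqrt\delta\,y,\ell_1)\to V_-(y),\qquad
 \delta^{-m/2}v(\sqrt\delta\,y,\ell_2)\to H_{2\tau_0}V_-(y)-2\sigma\tau_0=V_+(y),
\end{equation}
locally in $C^m$ as $g\to0$.

In a small fixed interval $|\theta|\leq\theta_0$, both rescaled functions have the form $[a+o(1)+O(\theta_0)]y^m+O(1+|y|^{m-1})$. Their zeros there are confined to bounded $y$, and so number one and three, respectively. Outside this interval, $v\to F_*'$ supplies exactly one more simple zero. This proves Eq.~\eqref{eq:creation}. In particular, the no-creation property left open in the Appendix of Ref.~\cite{BS} is false for the coupled flow.

\subsection{Prescribed evolution of the landscape}
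\emph{Let $\beta>0$ and $0<\ell_1<\ell_2$. Let $\Phi(\theta,\ell)$ be any real smooth function, periodic in $\theta$. For every $k$ and $\varepsilon>0$ there are a trigonometric polynomial $f=u(\cdot,0)/2$ with $\|f\|<\varepsilon$ and a number $\lambda>0$ such that the exact flow satisfies}
\begin{equation}
 \sup_{\ell_1\leq\ell\leq\ell_2}\big\|\lambda^{-1}u'(\cdot,\ell)-\Phi'(\cdot,\ell)\big\|_{C^k}<\varepsilon.
 \label{eq:any}
\end{equation}
For example, any finite sequence of positive even numbers occurs as the values of $\Next$ at any prescribed positive scales. By the remark after Eq.~\eqref{eq:P}, the same approximation holds within each sector of period $2\pi/p$.

We generate low harmonics from beats between high ones, a device familiar from ill-posedness proofs in fluid dynamics~\cite{BP}. For positive integers $M$ and $n$, and $\nu=M(M+n)$, Eq.~\eqref{eq:second} gives
\begin{equation}
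 b(M+n,-M)=e^{-n^2D\ell}J_\nu(\ell),\qquad J_\nu=e^{-\nu G(0)}\int(e^{\nu G}-1).
\end{equation}
Let $\zeta=1/(1-e^{-2\ell})$ and $|x|^2=4\zeta s$. Expanding Eq.~\eqref{eq:G}, we have
\begin{equation}
 y\equiv\frac{G(0)-G(x)}{D}=\sum_{j\geq1}\frac{(-1)^{j+1}}{j\,j!}\left[\zeta^j-(\zeta-1)^j\right]s^j.
\end{equation}
The inverse series $s=\sum_{j\geq1}p_j(\zeta)y^j$ has polynomial coefficients. As $\zeta\to\infty$ with $\zeta s$ fixed, the relation tends term by term to $\zeta y=1-e^{-\zeta s}$. Hence $\zeta^{1-j}p_j(\zeta)\to1/j$, and $p_j$ has degree exactly $j-1$.

Away from $x=0$, the integrand of $J_\nu$ is at most $\nu Ge^{-\nu Dy}$, and its contribution is exponentially small. Laplace's method therefore yields, uniformly on $[\ell_1,\ell_2]$,
\begin{equation}
 J_\nu=\sum_{j=1}^dc_j(\ell)\nu^{-j}+O(\nu^{-d-1}),\qquad c_j=4\pi\,j!\,D^{-j}\zeta p_j(\zeta).
 \label{eq:laplace}
\end{equation}
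The functions $c_j$ span all polynomial multiples of $\zeta$. Since $\zeta$ is positive and strictly monotone in $\ell$, their span is dense in $C[\ell_1,\ell_2]$. After truncating the Fourier series of $\Phi$, it is thus enough to treat
\begin{equation}
 e^{-2\ell}\Phi=2\,\mathrm{Re}\sum_{n=1}^K\sum_{j=1}^dt_{nj}\,c_j(\ell)\,e^{-n^2D\ell+in\theta},\qquad t_{nj}\in\mathbb C.
\end{equation}

For a large integer $M$, $1\leq n\leq K$, and $1\leq h\leq d$, we set $M_{nh}=(nd+h)M$ and $\nu_{nh}=M_{nh}(M_{nh}+n)$. We solve $\sum_hw_{nh}\nu_{nh}^{-j}=t_{nj}$ for $1\leq j\leq d$. After the $j$th equation is multiplied by $M^{2j}$, the matrix tends to an invertible one of Vandermonde type. Hence $w_{nh}=O(M^{2d})$. The bare potential is
\begin{equation}
 f=2\epsilon\,\mathrm{Re}\sum_{n,h}\left[e^{iM_{nh}\theta}+w_{nh}e^{i(M_{nh}+n)\theta}\right],\qquad \epsilon=e^{-M^{3/2}}.
\end{equation}
Its norm is at most $\epsilon e^{CM}$, which tends to zero.

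By Eq.~\eqref{eq:laplace}, the pairs $\pm(M_{nh}+n,-M_{nh})$ contribute $\epsilon^2[e^{-2\ell}\Phi+O(M^{-2})]$ to $P_2$. Every other pair with nonzero sum either has equal signs or has moduli differing by at least $M-K$. By Eq.~\eqref{eq:second}, these pairs and the term $P_1$ are $O(e^{-cM^2})$. By Eq.~\eqref{eq:bound}, the higher cumulants sum to $O(\epsilon^3e^{3CM})$. All these errors are $o(\epsilon^2)$ in $C^{k+1}$, which proves Eq.~\eqref{eq:any} with $\lambda=2\epsilon^2$.

A comparable loss of rigidity is known for scalar reaction--diffusion equations, where a suitably designed nonlocal term produces complicated dynamics~\cite{FP}. Here the equation is fixed and only the initial potential is chosen.

\subsection{More extrema than in the bare potential}
In the preceding examples, the count rises after having fallen. At scales of order $\ln(1/g)$ it can also exceed its initial value.

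\emph{There is $\beta_0$ such that, for every $\beta\geq\beta_0$ and all sufficiently large $\ell$, one can choose $g>0$ and $a_1=O(g^2)$ so that the exact flow of}
\begin{equation}
 u(\theta,0)=4a_1\cos\theta-4g\cos2\theta-g\cos3\theta
 \label{eq:three}
\end{equation}
\emph{satisfies}
\begin{equation}
 \Next(0)=4,\qquad \Next(\ell)=6,\qquad \ell=\frac{3}{2D-4}\ln\frac1g+O(1).
 \label{eq:six}
\end{equation}

The initial count follows from $u'(\theta,0)=g\sin\theta\,(6\cos\theta-1)(2\cos\theta+3)+O(g^2)$. The mechanism is clearest when the harmonics are viewed as Coulomb charges. The charges $3$ and $-2$ bind into a molecule of charge one, whose contribution to $\cos\theta$ can be canceled by $a_1$. Because the molecule has a finite size, a residual interaction remains. Pairs of molecules then cancel the bare $\cos2\theta$ term, while triples leave a dominant $\cos3\theta$ term. The proof is given in Appendix~\ref{app:six}. Replacing $\theta$ by $p\theta$, with an integer $p\geq\beta_0/\beta$, gives an increase from $4p$ to $6p$ extrema at every $\beta>0$.

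Our results concern weak analytic potentials and the Gaussian cutoff. They make no statement about the exact flow at strong coupling. Equation~\eqref{eq:six} shows that the range in Eq.~\eqref{eq:ceiling} cannot in general be more than logarithmic, but we have not determined its best coefficient or the value of $\beta_0$.

\section{Conclusions}
The simplification of periodic landscapes found in Ref.~\cite{BS} is a property of the exact Wilsonian flow for generic weak potentials, over a range of scales of order $\ln(1/g)$. For arbitrary shapes with $N\geq4$ nondegenerate extrema, it holds on bounded ranges up to a delay whose optimal order is $g^{2/(N-3)}$. The same delay governs the flow with a field-dependent kinetic factor.

The property does not hold for all weak potentials. With enough bare harmonics, the exact flow approximates every evolution of the landscape allowed by translation symmetry. Three harmonics already suffice to exceed the initial number of extrema. It remains open whether a bare potential with only two extrema can ever develop more, and whether four can develop into arbitrarily many.

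\appendix

\section{Field-dependent wave-function renormalization}
\label{app:coupled}
The coupled flow of Refs.~\cite{Nandori,BS}, with kinetic factor $1+z$ and running frequency $\beta_\ell$, is
\begin{align}
 \partial_\ell u&=2u+\frac{\beta_\ell^2}{4\pi}u''+\frac{\beta_\ell^2}{2}(u')^2-\frac{z}{2\pi},\\
 \partial_\ell z&=\frac{\beta_\ell^2}{4\pi}z''+\frac{\beta_\ell^4}{2}(u'')^2+\beta_\ell^2u'z'+2\beta_\ell^2zu''-\eta(1+z),\\
 \frac{\dd\beta_\ell}{\dd\ell}&=-\frac\eta2\beta_\ell,\qquad
 \eta=\frac{\beta_\ell^4}{2}\langle(u'')^2\rangle_\theta+\beta_\ell^2\langle zu''\rangle_\theta.
\end{align}
Here $\langle\cdot\rangle_\theta$ is the angular mean. At $\ell=0$ we have $u=2f$, $z=0$, and $\beta_\ell=\beta$.

In the time $t=\int\beta_\ell^2\,\dd\ell/4\pi$, this is a semilinear heat system coupled to an ordinary differential equation. Its lower-order terms map $C^{k+1}\times C^k\times(0,\infty)$ smoothly into $C^k\times C^{k-1}\times\mathbb R$, for any $k\geq1$. The heat semigroup recovers the lost derivative at the integrable cost $t^{-1/2}$. Picard iteration about the solution $u=z=0$ therefore gives, for small $f$, a solution on any prescribed bounded interval that is Lipschitz in the data~\cite{Henry}.

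It follows that $u,z=O(\|f\|)$. The equations then show that $\eta$, $z$, and $\beta_\ell-\beta$ are $O(\|f\|^2)$, and that $P=e^{-2\ell}u/2$ equals $F+O(\|f\|^2)$. Up to field-independent terms and errors $O(\|f\|^3)$,
\begin{equation}
 \partial_\ell P=DP''+\beta^2e^{2\ell}(F')^2-\frac{e^{-2\ell}}{4\pi}z,\qquad
 z=2\beta^4\int_0^\ell\dd s\,e^{4s}H_{D(\ell-s)}\big[F''(\cdot,s)^2\big].
\end{equation}
The identity $H_t(w^2)=\sum_{j\geq0}(2t)^j[(H_tw)^{(j)}]^2/j!$, which is checked on Fourier modes, now gives Eq.~\eqref{eq:flow} with
\begin{equation}
 \mu_j=2D\beta^2e^{-2\ell}\int_0^\ell\dd s\,e^{4s}\frac{[2D(\ell-s)]^{j-2}}{(j-2)!}.
\end{equation}
These coefficients satisfy Eq.~\eqref{eq:mu}.

\section{Coulomb-gas molecules and the increase from four to six extrema}
\label{app:six}
We write $R=e^\ell$, $q=R^{-D}$, and $P=\sum_kh_ke^{ik\theta}$. The coefficients $h_k=h_{-k}$ are real. In Eq.~\eqref{eq:three}, $a_{\pm2}=-g$ and $a_{\pm3}=-g/4$. We set
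\begin{equation}
 g^3=\lambda q^2R^4,\qquad \epsilon=\frac{g^2}{4},\qquad
 a_1=\epsilon\Big[\xi q^{1/200}-\int_{|y|\leq R^{1/100}}\dd^2y\,\omega(y)\Big],\qquad
 \omega(y)=e^{-6[G(0)-G(y)]}.
\end{equation}
The parameter $\xi$ ranges over $[-1,1]$, and $\lambda$ over a compact interval of positive numbers chosen below. All estimates are uniform in these parameters, as $\ell\to\infty$ at fixed large $D$.

The notation $A\lesssim B$ means $|A|\leq CR^cB$, where $C$ may depend on $D$ but $c$ is an absolute constant. Thus $q\lesssim g^{3/2}\lesssim q$. For large enough $D$, each of the fixed positive powers of $q$ gained below outweighs all these powers of $R$. In particular, $gR^2\to0$, so the flow exists up to the scale $\ell$.

Equation~\eqref{eq:G} gives, uniformly in $x$ and $\ell$,
\begin{equation}
 G(x)=2D\int_0^\ell\dd t\,\mathbf 1_{|x|\leq e^t}+O(1).
 \label{eq:log}
\end{equation}
Hence $\omega(y)\leq C(1+|y|)^{-12D}$ for $|y|\leq R$, and $a_1=O(g^2)$. By dominated convergence, the moments $\int_{|y|\leq R^{1/100}}|y|^j\omega$ have finite positive limits $m_j$ for $0\leq j\leq24$.

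\subsection{Reduction to molecules}
We group charges into clusters scale by scale, in the spirit of Ref.~\cite{GN}. By Eq.~\eqref{eq:bound}, the orders $r\geq14$ sum to $\lesssim g^{14}$ in $C^2$. Only finitely many lists of charges $(n_1,\dots,n_r)$ remain.

For a partition $\pi$ of such a list, let $E(\pi)=\sum_{B\in\pi}Q_B^2$, where $Q_B$ is the total charge of the block $B$. Let $\kappa=\min_\pi E(\pi)$. Given the positions, let $\pi_t$ be the partition into connected components of the graph joining points at distance at most $e^t$. Its blocks have diameter at most $re^t$. In Eq.~\eqref{eq:log} we may therefore replace $\mathbf 1_{|x_j-x_k|\leq e^t}$ by the indicator that $j$ and $k$ share a block of $\pi_t$. For any partition $\sigma$, this gives
\begin{equation}
 M_\sigma\equiv\prod_{B\in\sigma}\Big\langle\prod_{j\in B}e^{in_j\chi(x_j)}\Big\rangle
 =\exp\Big[-D\int_0^\ell\dd t\,E(\sigma\wedge\pi_t)+O(1)\Big]\leq Cq^\kappa,
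 \label{eq:energy}
\end{equation}
where $\wedge$ denotes the common refinement. The exponential in Eq.~\eqref{eq:tree} is a weighted geometric mean of such moments. Thus $b\lesssim q^\kappa$.

Let $d_B$ count the charges in $B$, with $\pm1$ counted twice. A list then contributes $\lesssim\prod_Bg^{d_B+3Q_B^2/2}$, where the product runs over a partition minimizing $E$. Inspection of the cases $|Q_B|=0,1,2$ and $|Q_B|\geq3$ shows that the integer
\begin{equation}
 d_B+\tfrac32Q_B^2-\tfrac72|Q_B|
\end{equation}
is nonnegative. It vanishes only for the blocks $(1)$, $(3,-2)$, $(2)$ and their negatives. We call the three positive blocks \emph{molecules}.

The harmonics $|k|\geq4$ consequently sum to $\lesssim g^{14}$ in $C^2$. For $k=1,2,3$, the lists that cannot be partitioned into molecules contribute $\lesssim g^{7k/2+1}$ to $h_k$. For the other lists, $r\leq6$, and the minimizers of $E$ are exactly the partitions into molecules. For a given list, these all have the same number of blocks.

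Call a partition into molecules \emph{tight} if each of its pairs has length at most $R^{1/100}$. We expand the cumulant as $\sum_\sigma(-1)^{|\sigma|-1}(|\sigma|-1)!\,M_\sigma$. If no tight partition refines $\sigma$, then $\sigma\wedge\pi_t$ is not a minimizer for $6e^t\leq R^{1/100}$. If two different tight partitions refine $\sigma$, then $\sigma\wedge\pi_t$ is not a minimizer for $e^t\geq R^{1/100}$. In both cases, Eq.~\eqref{eq:energy} gives $M_\sigma\leq Cq^{\kappa+1/100}$.

Up to this error, we may therefore count each $\sigma$ once for every tight $\pi$ refining it. For fixed $\pi$, the sum over $\sigma$ is the cumulant of the molecules of $\pi$. Configurations of diameter at most $R^2$ have volume $\lesssim1$. By Eq.~\eqref{eq:tree}, larger ones contribute $O(e^{-cR^2})$ to either cumulant.

We place the charges $3$ and $-2$ at $X+2y$ and $X+3y$. This molecule has expectation $q\omega(y)$, and $y=0$ describes a single unit charge. The molecules of charge one thus have the signed activity $\epsilon q\,\dd\alpha(y)$, with
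\begin{equation}
 \dd\alpha=\mathbf 1_{|y|\leq R^{1/100}}\,\omega(y)\,\dd^2y+(a_1/\epsilon)\,\delta_0,\qquad \int\dd\alpha=\xi q^{1/200}.
\end{equation}
Their Mayer function is $\mathsf f_{12}=\exp[-\tau_{y_1}\tau_{-y_2}G(X_1-X_2)]-1$, where $\tau_yG(X)=3G(X+2y)-2G(X+3y)$. Up to errors $\lesssim g^{7k/2}q^{1/100}$ in $h_k$, we have obtained
\begin{equation}
 h_1\simeq\epsilon q\,\xi q^{1/200},\qquad
 h_2\simeq-gq^4+\tfrac12(\epsilon q)^2B_2,\qquad
 h_3\simeq\tfrac16(\epsilon q)^3B_3-gq^4\epsilon q\,B_{21}.
 \label{eq:virial}
\end{equation}
Here $B_2$ is the integral of $\mathsf f_{12}$. The coefficient $B_3$ is the integral of the three chains of type $\mathsf f_{12}\mathsf f_{13}$ plus the triangle $\mathsf f_{12}\mathsf f_{13}\mathsf f_{23}$. Finally, $B_{21}$ is the integral of $e^{-2\tau_yG}-1$. Each integral runs over the relative centers and over one copy of $\alpha$ per molecule of charge one.

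\subsection{Multipole expansion}
We define
\begin{equation}
 \Gamma_s(Y)=D\int_0^s\frac{\dd t}{t}\,e^{-|Y|^2/4t}=\Gamma(Y/\sqrt s),\qquad \Gamma=\Gamma_1.
\end{equation}
Then $G(x)=\Gamma(x/R)-\Gamma(x)$. For $Y\neq0$, we have $\partial_s\Gamma_s=\Delta\Gamma_s=(D/s)e^{-|Y|^2/4s}$. Near the origin, $e^{-\Gamma}=O(|Y|^{2D})$.

Put $Y=(X_1-X_2)/R$. We claim that $\mathsf f_{12}$ equals the Taylor polynomial of degree seven of $\exp[-\tau_{y_1/R}\tau_{-y_2/R}\Gamma(Y)]-1$ in $(y_1,y_2)$, up to
\begin{equation}
 O\big(R^{-8}(1+|y_1|+|y_2|)^8e^{-|Y|^2/8}\big).
\end{equation}
For $|Y|\geq R^{-1/2}$, the displacements are $o(|Y|)$ and the term $\Gamma(x)$ in $G$ is exponentially small. The derivatives of order $1\leq j\leq8$ in $(y_1,y_2)/R$ are $O(|Y|^{2D-j})$ near the origin and $O(e^{-|Y|^2/8})$ at infinity, so Taylor's theorem proves the claim. For $|Y|\leq R^{-1/2}$, Eq.~\eqref{eq:log} gives $\tau_{y_1}\tau_{-y_2}G\geq D\ell-25(2D\ell/100)-O(1)$. Both $\mathsf f_{12}$ and the polynomial then equal $-1+O(q^{1/2})$, which suffices. The same argument applies to $e^{-2\tau_yG}-1$.

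Setting $\xi=0$ therefore changes $B_2$, $B_3$, and $B_{21}$ only by $\lesssim q^{1/200}$. The measure $\alpha$ is then rotationally invariant and has zero mass. Only terms of positive even degree in every $y_j$ survive, and in particular $B_{21}=O(1)$. To evaluate the others, we use
\begin{equation}
 \tau_y=1-3(y\cdot\nabla)^2-5(y\cdot\nabla)^3-\tfrac{19}{4}(y\cdot\nabla)^4+\cdots.
\end{equation}
The angular average of a term quadratic in $y_j$ is found by replacing $\tau_{\pm y_j/R}$ with $1+t_j\Delta$, where $t_j=-3|y_j|^2/2R^2$, and keeping the part linear in $t_j$. By the heat equation for $\Gamma_s$, this amounts to shifting $s$ by $t_j$ on every line attached to the molecule $j$.

Let $\varphi_s=e^{-\Gamma_s}-1$. By scaling, $\int\varphi_{1+t_1+t_2}$ is proportional to $1+t_1+t_2$. The term of $B_2$ of degrees $(2,2)$ therefore vanishes. The quartic part of $e^{-\tau_y\Gamma}$ integrates to $|y|^4\mathcal L$, with
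\begin{equation}
 \mathcal L=\int\dd^2Y\,e^{-\Gamma}\Big[\tfrac{57}{32}\Delta^2\Gamma+\tfrac92(\partial_{Y_1}^2\Gamma)^2\Big]>0.
\end{equation}
Positivity follows from $\int e^{-\Gamma}\Delta^2\Gamma=\int e^{-\Gamma}\nabla\Gamma\cdot\nabla\Delta\Gamma$, since $\Gamma$ and $\Delta\Gamma$ both decrease radially. Replacing $\Gamma$ by $\Gamma_s$ turns $\mathcal L$ into $\mathcal L/s$. The terms of degrees $(4,2)$ and $(2,4)$, with the volume factor $R^2$, thus give
\begin{equation}
 B_2=R^{-4}\left[3m_2m_4\mathcal L+o(1)\right].
 \label{eq:B2}
\end{equation}

In $B_3$ we need the coefficient of $t_1t_2t_3$. Each chain is a quadratic polynomial in the $t_j$, so it does not contribute. The triangle is
\begin{equation}
 T(s_1,s_2,s_3)=\int\dd^2Y\,\dd^2Y'\,\varphi_{s_1}(Y)\varphi_{s_2}(Y')\varphi_{s_3}(Y-Y'),
\end{equation}
which is symmetric and homogeneous of degree two. Let subscripts denote its derivatives at $(1,1,1)$. Euler's relation for $\partial_1\partial_2T$ gives $2T_{112}+T_{123}=0$. The required coefficient is therefore
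\begin{equation}
 (\partial_1+\partial_2)(\partial_1+\partial_3)(\partial_2+\partial_3)T=2T_{123}+6T_{112}=-T_{123}.
\end{equation}
Since $\partial_s\varphi_s<0$ away from the origin, $T_{123}<0$. Including the volume factor $R^4$, we find
\begin{equation}
 B_3=R^{-2}\left[\tfrac{27}{8}m_2^3T_{123}+o(1)\right].
 \label{eq:B3}
\end{equation}

\subsection{Cancellation of the first two harmonics}
Let $\lambda_*=32/(3m_2m_4\mathcal L)$, and take $\lambda\in[\lambda_*/2,2\lambda_*]$. Equations~\eqref{eq:virial}, \eqref{eq:B2}, and~\eqref{eq:B3} give
\begin{equation}
 \frac{h_1}{\epsilon q^{1+1/200}}=\xi+o(1),\qquad
 \frac{h_2}{gq^4}=\frac{\lambda}{\lambda_*}-1+o(1),\qquad
 \frac{R^2h_3}{(\epsilon q)^3}=\tfrac{9}{16}m_2^3T_{123}+o(1).
\end{equation}
The term containing $B_{21}$ drops out because $gq^4=O(R^{-4})(\epsilon q)^2$.

For large $\ell$, the continuous functions $h_1$ and $h_2$ have opposite signs on the corresponding opposite sides of the $(\xi,\lambda)$ rectangle. By the Poincar\'e--Miranda theorem, they have a common zero. At that point $h_3\neq0$ and $g^{21/2}\lesssim|h_3|$, while the higher harmonics sum to $\lesssim g^{14}$. Hence
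\begin{equation}
 P(\theta,\ell)=h_0+2h_3\left[\cos3\theta+o(1)\right]
\end{equation}
in $C^2$. This function has exactly six nondegenerate extrema. Together with $g^3=\lambda e^{-(2D-4)\ell}$, this proves Eq.~\eqref{eq:six}.

\begin{thebibliography}{99}
\bibitem{Fabrizio} M. Fabrizio, A. O. Gogolin, and A. A. Nersesyan, Nucl. Phys. B \textbf{580}, 647 (2000).
\bibitem{Peyrard} M. Peyrard and M. Remoissenet, Phys. Rev. B \textbf{26}, 2886 (1982).
\bibitem{KT} J. M. Kosterlitz and D. J. Thouless, J. Phys. C \textbf{6}, 1181 (1973).
\bibitem{Jose} J. V. Jos\'e, L. P. Kadanoff, S. Kirkpatrick, and D. R. Nelson, Phys. Rev. B \textbf{16}, 1217 (1977).
\bibitem{Amit} D. J. Amit, Y. Y. Goldschmidt, and G. Grinstein, J. Phys. A \textbf{13}, 585 (1980).
\bibitem{Nandori} I. N\'andori, K. Sailer, U. D. Jentschura, and G. Soff, J. Phys. G \textbf{28}, 607 (2002), arXiv:hep-th/0202113.
\bibitem{Polchinski} J. Polchinski, Nucl. Phys. B \textbf{231}, 269 (1984).
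\bibitem{BK} D. C. Brydges and T. Kennedy, J. Stat. Phys. \textbf{48}, 19 (1987).
\bibitem{AR} A. Abdesselam and V. Rivasseau, \emph{Trees, forests and jungles: a botanical garden for cluster expansions}, arXiv:hep-th/9409094, Theorem II.1.
\bibitem{BB} R. Bauerschmidt and T. Bodineau, \emph{Log-Sobolev inequality for the continuum sine-Gordon model}, arXiv:1907.12308.
\bibitem{Koenigstein} A. Koenigstein, M. J. Steil, N. Wink, E. Grossi, and J. Braun, Phys. Rev. D \textbf{106}, 065013 (2022), arXiv:2108.10085.
\bibitem{BS} D. G. Barci and N. O. Silvano, \emph{Geometric properties of Wilsonian flows of periodic potentials in two dimensions}, arXiv:2611.26753.
\bibitem{Sturm} C. Sturm, J. Math. Pures Appl. \textbf{1}, 373 (1836).
\bibitem{Angenent} S. Angenent, J. Reine Angew. Math. \textbf{390}, 79 (1988).
\bibitem{Polya} G. P\'olya, Z. Angew. Math. Mech. \textbf{13}, 125 (1933).
\bibitem{Karlin} S. Karlin, \emph{Total Positivity}, Vol.~I (Stanford University Press, Stanford, 1968).
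\bibitem{EN} A. Eremenko and D. Novikov, J. Math. Pures Appl. \textbf{83}, 313 (2004).
\bibitem{BP} J. Bourgain and N. Pavlovi\'c, J. Funct. Anal. \textbf{255}, 2233 (2008).
\bibitem{FP} B. Fiedler and P. Pol\'a\v{c}ik, Proc. R. Soc. Edinburgh A \textbf{115}, 167 (1990).
\bibitem{Henry} D. Henry, \emph{Geometric Theory of Semilinear Parabolic Equations} (Springer, Berlin, 1981).
\bibitem{GN} G. Gallavotti and F. Nicol\`o, J. Stat. Phys. \textbf{39}, 133 (1985).
\end{thebibliography}

\end{document}
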